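\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf Integral tests on almost sure local extinction for critical branching systems with density dependent branching rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study critical branching random walks on $\bZ^d$ in which each of $n$ particles sharing a site branches at rate $b(n)$. Let $b$ be monotone, with $b(1)>0$ and $b(n)/n$ nonincreasing, and let the initial state be i.i.d.\ with finite positive mean. We prove that finite sets are eventually empty for ever with probability one if the series
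\[
\sum_n \frac{\log^+(1/b(n))}{n^2}\quad(d=1),\qquad\qquad \sum_n\frac1{b(n)^2}\quad(d=2)
\]
converges, and that otherwise every site is almost surely occupied at arbitrarily large times. For a class of rates containing $n^\alpha$, $-1\le\alpha<1$, we also find the exact order of the survival probability and an integral test for growing balls. We obtain the same two results for nonnegative solutions of $\partial_tX=\frac12\Delta X+X^\gamma\dot W$ on $\bR$, for every $0<\gamma<1$.
\end{abstract}

\section{Introduction}

A \emph{density dependent critical branching system} is a population of particles on $\bZ^d$ that move as independent simple random walks and reproduce at a speed set by the local crowding. While a site holds $n$ particles, each of them branches at rate $b(n)$, and then dies or splits in two with equal probabilities. The mean of the system solves the heat equation whatever $b$ is. The interaction acts only through the fluctuations, and unless $b$ is constant it destroys the independence of different families.

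For constant $b$ the system dies out locally in probability when $d\le2$; see Dawson \cite{Daw77} and Kallenberg \cite{Kal77}. General rates were studied by Birkner \cite{Bir03}. Birkner and Sun \cite{BS19} proved his conjecture that the same holds as soon as $b(1)>0$, the extreme case being that of \emph{lonely} branching, $b=1_{\{1\}}$. The continuum version of the system with $b(n)=n^{2\gamma-1}$ is the equation
\begin{equation}\label{spde}
\partial_tX=\tfrac12\Delta X+X^\gamma\dot W
\end{equation}
on $\bR$, which for $\gamma=1/2$ describes super-Brownian motion. Its compact support property was studied by Mueller and Perkins \cite{MP92} and by Shiga \cite{Shi94}. Mytnik \cite{Myt98} proved uniqueness in law for $1/2<\gamma<1$, and Mueller and Perkins \cite{MP00} proved that a lattice version with finite mass dies out in finite time.

\emph{Almost sure local extinction} is a stronger property than extinction in probability: it requires each bounded set to have a last time of occupation. For independent branching with finite variance it holds on the line and fails in the plane; see Sawyer and Fleischman \cite{SF79}, Cox and Griffeath \cite{CG85} and Iscoe \cite{Isc88}. Zhou \cite{Zho08} gave an integral test for the extinction of $(1+\beta)$-stable super-Brownian motion in balls of growing radius $g(t)$. He, Li and Zhou \cite{HLZ}, whose paper is our starting point, showed that the one-dimensional test, convergence of $\int_1^\infty g(t)t^{-1-1/\beta}dt$, is unchanged when the particles move as coalescing Brownian motions. For superprocesses in a random environment, almost sure local extinction was studied by Mytnik and Xiong \cite{MX07}, and a sharp transition was recently found by Hong, Xiong and Xu \cite{HXX26}. In none of these models does the population influence the branching rate of an individual, and the proofs make use of a log-Laplace equation, possibly a conditional one.

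In this paper we decide the question for interactions in the branching itself, and the answer turns out to depend on the interaction. Under the monotonicity condition (M) below, almost sure local extinction holds if and only if
\begin{equation}\label{series}
\sum_{n=1}^\infty \frac{\log^+(1/b(n))}{n^2}<\infty\quad\text{when }d=1,\qquad
\sum_{n=1}^\infty\frac1{b(n)^2}<\infty\quad\text{when }d=2.
\end{equation}
Here $\log^+(1/0)=\infty$. Thus the planar system with $b(n)=n^\alpha$ has a phase transition at $\alpha=1/2$. On the line, lonely branching walks return to the origin at arbitrarily large times, although independent branching walks do not.

For regular rates we determine the order $q(t)$ of the probability that the population started from one particle survives until time $t$. For $b(n)=n^\alpha$ with $-1\le\alpha<1$ it is
\[
q(t)\asymp t^{-(2-\alpha)/(2-2\alpha)}\quad(d=1),\qquad
q(t)\asymp t^{-1}(\log t)^{-\alpha/(1-\alpha)}\quad(d=2).
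\]
The ball of radius $g(t)$ is then eventually empty if and only if $\int_1^\infty(g(t)\vee\sqrt t)^dq(t)\,dt/t$ is finite. For \eqref{spde} the survival probability has order $t^{-\theta}$, where $\theta=(3-2\gamma)/(4-4\gamma)$, and the test is the convergence of $\int_1^\infty g(t)t^{-1-\theta}dt$. These survival estimates are counterparts of Kolmogorov's estimate and of the estimate of Bramson and Griffeath \cite{BG80} for the voter model. To our knowledge they, and the tests, were known only in the additive cases $\alpha=0$ and $\gamma=1/2$.

The difficulty is that there is no branching property and that the moment equations do not close. The total mass is a martingale, but its speed depends on how the mass is arranged in space, and one needs a bound on this speed that is sharp up to a constant for every initial configuration.

In the convergent case we prove two estimates. A concave function of the martingales given by the heat flow shows that, on time scale $t$, nearly all of the mass lies on sites holding more than a certain number of particles. A second moment bound shows that little mass can lie on such sites before a locally weighted total mass reaches a high level. So, unless that level is reached, the expected local mass shrinks by a fixed factor. This gives a recursion between the scales $t$ and $4t$. The device of stopping at a high level and restarting from a time when the population is small follows Kozma and Nachmias \cite{KN09} and van der Hofstad and Holmes \cite{HH13}. Exponential weights make it local without any independence.

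In the divergent case we apply the second moment method to occupation times, whose variances were computed for independent branching in \cite{CG85}. What is needed is a sharp bound on the second moment of the number of particles at a site. For regular rates it comes from closed inequalities between the first three moments. For rapidly decreasing rates it comes from a coupling with a dense system of walks that do not branch.

The criterion \eqref{series} needs only (M). The two-sided survival estimate and the test for growing balls are proved under the further condition (R) of Section 3, and we do not identify the constants in the survival estimate.

Section 2 contains the construction and the basic martingales. The criterion \eqref{series} is proved in Section 3 as Theorems \ref{finite} and \ref{infinite}, and the time dependent test is Theorem \ref{timedep}. Section 4 treats equation \eqref{spde}.

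\section{A construction of the branching system with Poisson clocks}

Fix $b:\{1,2,\ldots\}\to[0,\infty)$, and put $\sigma(n)=nb(n)$ and $\sigma(0)=0$. We assume that
\[
b(1)>0,\qquad b\text{ is monotone},\qquad b(n)/n\text{ is nonincreasing}.\tag{M}
\]
A configuration is a map $\eta:\bZ^d\to\{0,1,\ldots\}$. We write $\eta(A)=\sum_{x\in A}\eta(x)$, $|\eta|=\eta(\bZ^d)$, $\la f,f'\ra=\sum_xf(x)f'(x)$ and $B(r)=\{x\in\bZ^d:|x|\le r\}$. The positive constants $c,C$ may change from line to line. They never depend on times, on levels such as $h$ and $L$, or on a finite initial configuration $\eta$. The symbol $\asymp$ denotes two-sided bounds with such constants.

The following construction is of the kind used in \cite{Bir03,BS19}. For $x\in\bZ^d$, $k\ge1$ and each of the $2d$ unit vectors $e$, take independent Poisson clocks $\Pi^{x,e,k}$ of rate $1/(2d)$ and $\Pi^{x,k,+}$, $\Pi^{x,k,-}$ of rate $\sigma(k)/2$. When $\Pi^{x,e,k}$ rings and $X(x)\ge k$, one particle moves from $x$ to $x+e$. When $\Pi^{x,k,\pm}$ rings and $X(x)=k$, the value $X(x)$ changes by $\pm1$.

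For a finite initial configuration $\eta$ these rules define a Markov chain $(X_t)$, with law $\bP_\eta$. It does not explode, since $|X_t|$ observed at the branching times is a simple random walk absorbed at $0$. As $\sum_x\sigma(X(x))\le b(1)|X|^2$, the inequalities of Gronwall and Doob show that $\sup_{s\le t}|X_s|$ has moments of all orders.

Each transition preserves the pointwise order of two configurations driven by the same clocks. For an infinite $X_0$ independent of the clocks, we may therefore define $X$ as the increasing limit of the processes started from $X_01_{B(n)}$. Any other exhaustion by finite sets gives the same limit. The process $X$ occupies a given space-time set if and only if one of the approximating processes does. We call $X$ a \emph{homogeneous system} if the variables $X_0(x)$ are i.i.d.\ with mean in $(0,\infty)$. Its law is then translation invariant, and constants in statements about it may depend on the law of $X_0(0)$.

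Let $p_t(x)$ and $P_t$ be the kernel and the semigroup of the rate one simple random walk, and let $\nabla_ef(x)=f(x+e)-f(x)$.

\begin{lemma}\label{ito}
Let $\eta$ be finite, $s>0$, and $f\ge0$ bounded. For $0\le u\le s$ put $f_u=P_{s-u}f$ and $M_u=\la X_u,f_u\ra$. If $F\in C^1[0,\infty)$ has a polynomially bounded derivative, then $F(M_u)-\int_0^u(\mathcal B_vF+\mathcal D_vF)\,dv$ is a $\bP_\eta$-martingale, where
\begin{align*}
\mathcal B_uF&=\frac12\sum_x\sigma(X_u(x))\big[F(M_u+f_u(x))+F(M_u-f_u(x))-2F(M_u)\big],\\
\mathcal D_uF&=\frac1{2d}\sum_{x,e}X_u(x)\big[F(M_u+\nabla_ef_u(x))-F(M_u)-F'(M_u)\nabla_ef_u(x)\big].
\end{align*}
In particular $M$ is a martingale, $\bE_\eta X_s=P_s\eta$, and
\begin{equation}\label{var}
\Var_\eta\la X_s,f\ra=\la\eta,P_s(f^2)-(P_sf)^2\ra+\bE_\eta\int_0^s\la\sigma(X_u),f_u^2\ra\,du.
\end{equation}
For every stopping time $\rho$,
\begin{equation}\label{stopped}
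0\le\bE_\eta M_{s\wedge\rho}^2-M_0^2-\bE_\eta\int_0^{s\wedge\rho}\la\sigma(X_u),f_u^2\ra\,du\le\la\eta,P_s(f^2)\ra.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is Dynkin's formula, and the moments of $\sup_{u\le s}|X_u|$ supply the integrability. Both terms vanish for $F(y)=y$. For $F(y)=y^2$ we have $\mathcal B_uF=\la\sigma(X_u),f_u^2\ra$, while $\mathcal D_uF$ is nonnegative and linear in $X_u$. Hence $\bE_\eta\int_0^s\mathcal D_uF\,du$ takes the same value as for independent walks without branching, where it equals the variance $\la\eta,P_s(f^2)-(P_sf)^2\ra$. This gives \eqref{var}, and optional stopping gives \eqref{stopped}.
\end{proof}

\section{Integral tests on almost sure local extinction for the branching system}

In this section $d\in\{1,2\}$. For a nondecreasing function $g:[0,\infty)\to[0,\infty)$ let
\[
\tau_g=\sup\{t\ge0:X_t(B(g(t)))>0\},\qquad\sup\emptyset=0.
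\]
We use the standard facts $p_s(x)\le p_s(0)\asymp(1+s)^{-d/2}$ and $\sum_xp_s(x)^2=p_{2s}(0)$. Put
\[
G(t)=\int_0^tp_{2s}(0)\,ds,\qquad\vp_t(x)=e^{-|x|/\sqrt t}.
\]
The function $G$ is concave and $G(t)\le t$. For $t\ge1$ it has order $\sqrt t$ if $d=1$ and order $\log(1+t)$ if $d=2$. The weights satisfy $\vp_t=\vp_{4t}^2\le\vp_{4t}$. For $t\ge1$ and $0\le s\le9t$ we have
\begin{equation}\label{kernel}
P_s\vp_t(x)\asymp\vp_t(x),\qquad\sum_zp_s(x-z)^2\vp_t(z)\asymp p_{2s}(0)\vp_t(x).
\end{equation}
Indeed, $\vp_t(x+y)/\vp_t(x)$ lies between $e^{-|y|/\sqrt t}$ and $e^{|y|/\sqrt t}$. The upper bounds follow from $\sum_yp_s(y)e^{|y|/\sqrt t}\le C$ and $p_s(y)\le Cp_{2s}(0)$. The lower bounds follow from $\sum_{|y|\le2\sqrt s}p_s(y)\ge3/4$ and the Cauchy--Schwarz inequality.

\begin{theorem}\label{finite}
Let $X$ be a homogeneous system satisfying {\rm(M)}. If the series in \eqref{series} converges, then $\bP\{\tau_g<\infty\}=1$ whenever $g(t)=O(\sqrt t)$ as $t\to\infty$. In particular, every finite set is almost surely empty from some time on.
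\end{theorem}

The proof needs three lemmas. In them we suppose that $b(n)>0$ for all $n$, as is the case when the series converges. Define
\[
\Phi(h)=\sum_{j=1}^h\frac1{b(j)\wedge b(h)},\qquad h=1,2,\ldots.
\]
By (M), $\Phi$ is nondecreasing and tends to infinity. The first lemma says that sparsely occupied sites carry little mass.

\begin{lemma}\label{low}
For finite $\eta$, $t\ge1$ and integers $h\ge1$,
\[
\int_0^{8t}\bE_\eta\la X_u1_{\{X_u\le h\}},\vp_t\ra\,du\le Ct\Big(\frac{\Phi(h)}{G(t)}\Big)^{1/2}\la\eta,\vp_t\ra.
\]
\end{lemma}

\begin{proof}
Put $N=(G(t)/\Phi(h))^{1/2}$. If $N<1$ the claim follows from $\bE_\eta X_u=P_u\eta$ and \eqref{kernel}, so let $N\ge1$. Set
\[
\chi(v)=\frac{1_{\{v\le2Nh\}}}{b(\lceil v/(2N)\rceil)\wedge b(h)},\qquad v>0,
\]
and define $F$ by $F(0)=0$ and $F'(y)=\int_y^\infty\chi(v)\,dv$. Then $F$ is concave and $0\le F(y)\le2N\Phi(h)y$.

Fix $s\le9t$ and $z$, and apply Lemma \ref{ito} with $f=1_{\{z\}}$. For given $u$ and $x$ write $n=X_u(x)$, $p=p_{s-u}(x-z)$ and $M=M_u$, so that $M\ge np$. We claim that
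\begin{equation}\label{pointwise}
\sigma(n)\big[2F(M)-F(M+p)-F(M-p)\big]\ge p^2\big(n1_{\{n\le h\}}-M/N\big),
\end{equation}
where the left side is zero if $n=0$. The left side is nonnegative, so it is enough to consider $1\le n\le h$ and $M\le Nn$. In that case $M+p\le2Nn$, and $\chi\ge1/b(n)$ on $(0,2Nn]$ by the monotonicity of $b$. Thus the left side is at least $\sigma(n)p^2/b(n)=np^2$, which proves \eqref{pointwise}.

Now $\mathcal D_uF\le0$, $F(M_s)\ge0$ and $\bE_\eta M_u=P_s\eta(z)$. Hence
\[
\bE_\eta\int_0^s\sum_xp_{s-u}(x-z)^2X_u(x)1_{\{X_u(x)\le h\}}\,du\le\Big(4N\Phi(h)+\frac{G(s)}N\Big)P_s\eta(z).
\]
Multiply by $\vp_t(z)$, sum over $z$ and integrate over $s\in[0,9t]$. By \eqref{kernel}, and since $G(9t-u)\ge G(t)$ for $u\le8t$, we obtain
\[
G(t)\int_0^{8t}\bE_\eta\la X_u1_{\{X_u\le h\}},\vp_t\ra\,du\le Ct\Big(N\Phi(h)+\frac{G(t)}N\Big)\la\eta,\vp_t\ra.
\]
With our choice of $N$ this is the assertion.
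\end{proof}

The second lemma controls the crowded sites for as long as the weighted total mass stays below a level $L$.

\begin{lemma}\label{high}
Let $\eta$ be finite, $t\ge1$ and $L\ge1$. Put $Y_u=\la X_u,P_{8t-u}\vp_{4t}\ra$ and $\rho=\inf\{u\le8t:Y_u\ge L\}$, with $\inf\emptyset=\infty$. Then $\bP_\eta\{\rho\le8t\}\le C\la\eta,\vp_{4t}\ra/L$ and
\[
\int_0^{8t}\bE_\eta\big[\la X_s^2,\vp_t\ra;\rho>s\big]\,ds\le C\big(G(t)L+t\big)\la\eta,\vp_{4t}\ra.
\]
\end{lemma}

\begin{proof}
The process $Y$ is a nonnegative martingale and $Y_0\asymp\la\eta,\vp_{4t}\ra$, so the first bound is Doob's inequality. For the second we may assume $Y_0<L$. The jumps of $Y$ are at most $1$, so $\bE_\eta Y_{8t\wedge\rho}^2\le(L+1)Y_0$. Since $(P_{8t-u}\vp_{4t})^2\ge c\vp_{4t}^2=c\vp_t$, the left inequality in \eqref{stopped} gives
\begin{equation}\label{bracket}
\bE_\eta\int_0^{8t\wedge\rho}\la\sigma(X_u),\vp_t\ra\,du\le CLY_0.
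\end{equation}
The right inequality in \eqref{stopped}, with $f=1_{\{z\}}$, gives
\[
\bE_\eta[X_s(z)^2;\rho>s]\le(P_s\eta(z))^2+P_s\eta(z)+\bE_\eta\int_0^{s\wedge\rho}\sum_x\sigma(X_u(x))p_{s-u}(x-z)^2\,du.
\]
Multiply by $\vp_t(z)$, sum over $z$ and integrate over $s\in[0,8t]$. By \eqref{kernel} and \eqref{bracket}, the second term on the right contributes at most $CtY_0$ and the third at most $CG(t)LY_0$. For the first term, Minkowski's inequality and \eqref{kernel} give
\[
\sum_z\vp_t(z)(P_s\eta(z))^2\le\Big(\sum_x\eta(x)\Big[\sum_zp_s(x-z)^2\vp_t(z)\Big]^{1/2}\Big)^2\le Cp_{2s}(0)\la\eta,\vp_{4t}\ra^2.
\]
Its contribution is therefore at most $CG(t)Y_0^2\le CG(t)LY_0$.
\end{proof}

For $t\ge1$ let $Q(t)$ be the smallest number such that, for all finite $\eta$,
\[
\bP_\eta\big\{X_s(B(\sqrt t))>0\text{ for some }s\in[t,2t]\big\}\le Q(t)\la\eta,\vp_t\ra.
\]
On this event the martingale $\la X_u,P_{2t-u}\vp_t\ra$ exceeds a positive constant. Thus $Q(t)\le C$ by Doob's inequality and \eqref{kernel}. Cover $B(r)$, or the whole lattice, by balls of radius $\sqrt t$ whose centres form a maximal $\sqrt t$-separated subset. Since $\sum_x\vp_t(x)\le Ct^{d/2}$, we get for a homogeneous system
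\begin{equation}\label{cover}
\bP\big\{X_s(B(r))>0\text{ for some }s\in[t,2t]\big\}\le C(r\vee\sqrt t)^dQ(t),
\end{equation}
and for finite $\eta$
\begin{equation}\label{coverall}
\bP_\eta\{X_t\ne0\}\le C|\eta|Q(t).
\end{equation}

\begin{lemma}\label{recursion}
For each $\delta>0$ there is $K=K(\delta)\ge1$ such that
\[
Q(4t)\le K\frac{G(t)}{th}+\delta Q(t)
\]
for all $t\ge1$ and all integers $h\ge K$ with $K\Phi(h)\le G(t)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the event that $X_s(B(2\sqrt t))>0$ for some $s\in[4t,8t]$. Cover $B(2\sqrt t)$ by at most $5^d$ balls $z_i+B(\sqrt t)$ with $z_i\in B(2\sqrt t)$. Let $\Gamma_{u,i}$ be the event that the $i$th ball is occupied at some time in $[u+t,u+2t]$. On $\Gamma$ there is an $i$ such that $\Gamma_{u,i}$ occurs for all $u$ in a subinterval of $[0,8t]$ of length $t$. With $\rho$ as in Lemma \ref{high}, it follows that
\[
1_\Gamma\le1_{\{\rho\le8t\}}+\frac1t\int_0^{8t}1_{\{\rho>u\}}\sum_i1_{\Gamma_{u,i}}\,du.
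\]
By the Markov property, the conditional probability of $\Gamma_{u,i}$ given the past at time $u$ is at most $Q(t)\la X_u,\vp_t(\cdot-z_i)\ra\le e^2Q(t)\la X_u,\vp_t\ra$. We now use
\[
X_u\le X_u1_{\{X_u\le h\}}+X_u^2/h
\]
and Lemmas \ref{low} and \ref{high}. After dividing by $\la\eta,\vp_{4t}\ra$ we obtain
\begin{equation}\label{rec}
Q(4t)\le\frac CL+CQ(t)\bigg[\Big(\frac{\Phi(h)}{G(t)}\Big)^{1/2}+\frac{G(t)L}{th}+\frac1h\bigg].
\end{equation}
Take $L=K^{-1/2}th/G(t)$, which is at least $1$. The square bracket is then at most $3K^{-1/2}$, and any sufficiently large $K$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $K=K(1/8)$, and let $h_k$ be the largest integer with $K\Phi(h_k)\le G(2^k)$. It exists and is at least $K$ for all $k$ from some $k_0\ge1$ on. Put $R_k=2^{kd/2}Q(2^k)$. Since $2^{k(d/2-1)}G(2^k)\asymp k^{d-1}$, Lemma \ref{recursion} gives
\[
R_{k+2}\le C\frac{k^{d-1}}{h_k}+\frac12R_k,\qquad k\ge k_0.
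\]
If $\sum_kk^{d-1}/h_k<\infty$, then $\sum_kR_k<\infty$, and the theorem follows from \eqref{cover} and the Borel--Cantelli lemma. Using $1/h\le2\sum_{n>h}n^{-2}$ we have
\[
\sum_{k\ge k_0}\frac{k^{d-1}}{h_k}\le2\sum_{n\ge1}\frac1{n^2}\sum_{k\ge1:\ G(2^k)<K\Phi(n)}k^{d-1}.
\]
If $d=1$, the inner sum is at most $C\log(2+\Phi(n))\le C[1+\log n+\log^+(1/b(n))]$, and the right side is finite. If $d=2$, the inner sum is at most $C\Phi(n)^2$. In this case $b$ must be nondecreasing, and Hardy's inequality gives
\[
\sum_{n\ge1}\frac{\Phi(n)^2}{n^2}=\sum_{n\ge1}\Big(\frac1n\sum_{j=1}^n\frac1{b(j)}\Big)^2\le4\sum_{n\ge1}\frac1{b(n)^2}<\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{infinite}
Let $X$ be a homogeneous system satisfying {\rm(M)}. If the series in \eqref{series} diverges, then $\bP\{\tau_g=\infty\}=1$ for every $g$, including $g\equiv0$. That is, every site is almost surely occupied at arbitrarily large times.
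\end{theorem}

We postpone the proof until after two lemmas, in which $b$ may again have zeros. Both concern
\[
m(t)=\sup\Big\{\frac1{|\eta|}\sum_x\bE_\eta X_s(x)^2:\ s\le t,\ \eta\le1,\ 0<|\eta|<\infty\Big\}.
\]
This function is nondecreasing and at least $1$.

\begin{lemma}\label{moments}
We have $m(t)\le Ch$ in each of the following cases.
\begin{enumerate}
\item[\rm(i)] $h\ge1$, and for some $\lambda$ with $2\lambda G(t)\le h$ we have $b(n)\le\lambda(1+n/h)$ for all $n$.
\item[\rm(ii)] $h\ge1$, and for some $\lambda$ with $2\lambda G(t)\le h$ we have $b(n)\le\lambda(1+h/n)$ for all $n$.
\item[\rm(iii)] $d=1$, $b$ is nonincreasing, $t\ge3$, and $h\ge\log t$ is an integer with $b(h)\le t^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite nonzero $\eta\le1$. For a nonnegative random field $Z$ write $[Z]=|\eta|^{-1}\sum_x\bE_\eta Z(x)$. Put $m_j=\sup_{s\le t}[X_s^j]$. These numbers are finite, $m_1=1$, and $m_2^2\le m_3$ by the Cauchy--Schwarz inequality.

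\emph{Case} (i). Apply \eqref{var} to $f=1_{\{z\}}$ and sum over $z$. Since $P_s\eta\le1$, we get
\[
m_2\le2+G(t)\sup_{u\le t}[\sigma(X_u)]\le2+\lambda G(t)(1+m_2/h)\le2+h/2+m_2/2.
\]
Thus $m_2\le5h$.

\emph{Case} (ii). Apply Lemma \ref{ito} with $f=1_{\{z\}}$ and $F(y)=y^3$. Writing $M_u(z)=P_{s-u}X_u(z)$, we have
\begin{align*}
\mathcal B_uF&\le3\lambda\sum_x(X_u(x)+h)M_u(z)\,p_{s-u}(x-z)^2,\\
\mathcal D_uF&\le\frac1{2d}\sum_{x,e}X_u(x)(3M_u(z)+1)\,(\nabla_ep_{s-u}(x-z))^2.
\end{align*}
For any $w\ge0$, Young's inequality gives $\sum_{x,z}w(x-z)X_u(x)M_u(z)\le\|w\|_1\|X_u\|_2^2$. Also $(2d)^{-1}\sum_{x,e}(\nabla_ep_v(x))^2=-\frac d{dv}p_{2v}(0)$, whose integral over $v>0$ is $1$. Summing over $z$ we obtain
\[
m_2^2\le m_3\le1+3\lambda G(t)(m_2+h)+3m_2+1\le\tfrac92hm_2+\tfrac72h^2.
\]
Hence $m_2\le6h$, and also $m_3\le Ch^2$.

\emph{Case} (iii). Case (ii), with $\lambda=b(1)$ and $1+2b(1)G(t)$ in place of $h$, shows that $m_3\le Ct$. Put $\nu=200h$. Let $\zeta$ be the system without branching that uses the same clocks $\Pi^{x,e,k}$ as $X$ and starts from independent Poisson variables of mean $\nu$. Each $\zeta_s(x)$ has the law of a Poisson variable $\xi$ of mean $\nu$. Chernoff's bounds give $\bP\{\xi\le h\}+\bP\{\xi>2\nu\}\le2e^{-\nu/8}\le t^{-12}$. As $\sigma(\xi)\le b(1)h1_{\{\xi\le h\}}+t^{-3}\xi$ and $\|\xi\|_{L^4}\le Ch$, it follows that
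\begin{equation}\label{poisson}
\|\sigma(\xi)\|_{L^2}+\|\xi1_{\{\xi>2\nu\}}\|_{L^2}\le Cht^{-3}.
\end{equation}
For $s\le t$, the Cauchy--Schwarz inequality with weight $1+x^2/t$ gives $\sum_xp_s(x)^{1/2}\le Ct^{1/4}$. So for every function $f\ge0$,
\begin{equation}\label{cs}
\big[f(\zeta_s)1_{\{X_s\ge1\}}\big]\le\|f(\xi)\|_{L^2}\,\frac1{|\eta|}\sum_x(P_s\eta(x))^{1/2}\le Ct^{1/4}\|f(\xi)\|_{L^2}.
\end{equation}

We now follow the excess $\sum_x(X_s(x)-\zeta_s(x))^+$, as is usual for the basic coupling (see \cite{LS81}). A jump made by both systems does not change it. A jump made by $X$ alone lowers the excess by one at the site of departure and raises it by at most one at the site of arrival. A jump made by $\zeta$ alone starts at a site where $\zeta>X$, and does not raise the excess anywhere. Branching contributes the drift $\frac12\sum_x\sigma(X_s(x))1_{\{X_s(x)=\zeta_s(x)\}}$. We apply this to the finite approximations of $\zeta$ and pass to the limit by dominated convergence. With \eqref{poisson} and \eqref{cs} this gives, for $s\le t$,
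\[
\big[(X_s-\zeta_s)^+\big]\le e^{-\nu}+\frac12\int_0^s\big[\sigma(\zeta_u)1_{\{X_u\ge1\}}\big]\,du\le Ch/t.
\]
Next we use the pointwise inequality
\[
X_s1_{\{X_s>4\nu\}}\le2(X_s-\zeta_s)^++\zeta_s1_{\{\zeta_s>2\nu\}}1_{\{X_s\ge1\}}.
\]
By \eqref{poisson} and \eqref{cs} again, $[X_s1_{\{X_s>4\nu\}}]\le Ch/t$. Finally,
\[
[X_s^2]\le4\nu+m_3^{1/2}\big[X_s1_{\{X_s>4\nu\}}\big]^{1/2}\le Ch.\qedhere
\]
\end{proof}

\begin{lemma}\label{second}
Suppose that $m(t)<\infty$ for all $t$. For $k\ge1$ put
\[
t_k=4^k,\qquad V_k=(g(t_k)\vee\sqrt{t_k})^d,\qquad D_k=\frac{t_km(4t_k)}{G(t_k)}.
\]
If $\sum_kV_k/D_k=\infty$, then $\bP\{\tau_g=\infty\}=1$ for every homogeneous system.
\end{lemma}

\begin{proof}
By monotonicity we may replace $X_0$ by $X_0\wedge1$. So let the $X_0(x)$ be Bernoulli variables with mean $\mu\in(0,1]$. For integers $l<n$ and $x\in B(n-l)$, monotonicity also gives $\bE_{1_{B(n)}}X_s(x)^2\ge\bE_{1_{B(l)}}X_s(0)^2$. Summing over such $x$, and letting $n\to\infty$ and then $l\to\infty$, we find $\bE X_s(0)^2\le m(s)$.

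Put $\ell(u)=\bE\sigma(X_u(0))$ and let $s\le s'$. Polarize \eqref{var} with the functions $1_{\{x\}}$ and $p_{s'-s}(\cdot-x')$, and average over $\eta=X_01_{B(n)}$, adding the covariance of the conditional means. Since $\sigma(j)\le b(1)j^2$, we can let $n\to\infty$ by dominated convergence. With $y=x'-x$ the result is
\begin{equation}\label{cov}
\Cov(X_s(x),X_{s'}(x'))=\mu p_{s'-s}(y)-\mu^2p_{s+s'}(y)+\int_0^s\ell(u)p_{s+s'-2u}(y)\,du.
\end{equation}
In particular $\int_0^s\ell(u)p_{2(s-u)}(0)\,du\le m(s)$. Integration over $s\in[0,2t]$ gives
\begin{equation}\label{noise}
\int_0^t\ell(u)\,du\le\frac{2t\,m(2t)}{G(t)}.
\end{equation}
Hence $1+\int_0^{2t_k}\ell(u)\,du\le5D_k$.

Let $A_k=B(g(t_k))$, which has $|A_k|\ge1\vee cg(t_k)^d$ points, and define
\[
T_k=\frac1{t_k|A_k|}\int_{t_k}^{2t_k}X_s(A_k)\,ds.
\]
Then $\bE T_k=\mu$. We claim that
\begin{equation}\label{covT}
\Cov(T_j,T_k)\le CD_j/V_k,\qquad j\le k.
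\end{equation}
We drop the negative term in \eqref{cov}. The average of $p_r(x'-x)$ over $x\in A_j$ and $x'\in A_k$ is at most $1/|A_k|$, and is also at most $p_r(0)$. The first bound proves \eqref{covT} when $g(t_k)\ge\sqrt{t_k}$. Otherwise $V_k=t_k^{d/2}$ and we use the second. If $j<k$, all the times $r$ that occur are at least $t_k/2$, so $p_r(0)\le C/V_k$, which suffices. If $j=k$, we get
\[
\Var T_k\le\frac2{t_k}\int_0^{t_k}p_r(0)\,dr+\frac{5D_k}{t_k^2}\int_0^{4t_k}rp_r(0)\,dr\le\frac{4G(t_k)}{t_k}+\frac{CD_k}{t_k^{d/2}}.
\]
The first term on the right is at most a constant times the second, because $D_k\ge t_k/G(t_k)$ and $G(t)^2\le Ct^{2-d/2}$. This proves \eqref{covT}.

Put $w_k=V_k/D_k$ and $S_n=\sum_{k\le n}w_kT_k$. Since $m$ is nondecreasing, $D_j/D_k\le C2^{j-k}$ for $j\le k$. Therefore
\begin{equation}\label{varS}
\Var S_n\le C\sum_{j\le k\le n}w_j\frac{D_j}{D_k}\le C\sum_{j\le n}w_j\le C\,\bE S_n.
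\end{equation}
As $\bE S_n\to\infty$, Chebyshev's inequality shows that the nondecreasing sequence $S_n$ tends to infinity almost surely. So infinitely many $T_k$ are positive, and $T_k>0$ implies $\tau_g\ge t_k$.
\end{proof}

We shall apply Lemma \ref{moments} mostly at the level
\[
H(t)=\min\{n\ge1:n\ge2G(t)b(n)\}.
\]

\begin{proof}[Proof of Theorem \ref{infinite}]
It suffices to take $g\equiv0$. Then $V_k/D_k\asymp k^{d-1}/m(4^{k+1})$. By Lemma \ref{second} we have to show that $m$ is finite and that $\sum_kk^{d-1}/m(4^k)=\infty$.

Let $d=2$. If $b$ is nonincreasing, Lemma \ref{moments}(i) with $\lambda=b(1)$ gives $m(4^k)\le Ck$, which is enough. If $b$ is nondecreasing, then $b(n)/n\downarrow0$, for otherwise the series would converge. Thus $H$ is finite. By (M), Lemma \ref{moments}(i) applies with $h=H(t)$ and $\lambda=b(h)$, so $m(t)\le CH(t)$. Moreover $H(4^k)\le n$ whenever $k\le cn/b(n)$. For a suitable $n_0$ we conclude that
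\[
\sum_{k\ge1}\frac k{H(4^k)}=\sum_{n\ge1}\frac1{n(n+1)}\sum_{k:\ H(4^k)\le n}k\ge c\sum_{n\ge n_0}\frac1{b(n)^2}=\infty.
\]

Let $d=1$. The divergence of the series forces $b$ to decrease to $0$, so that $a_n=\log^+(1/b(n))$ is nondecreasing. Let $h_k$ be the least integer $n\ge k\log4$ with $b(n)\le4^{-3k}$. Lemma \ref{moments}(iii) gives $m(4^k)\le Ch_k$. At least $c(n\wedge a_n)-1$ indices $k$ satisfy $h_k\le n$, so
\[
\sum_{k\ge1}\frac1{h_k}\ge c\sum_{n\ge1}\frac{n\wedge a_n}{n^2}-1.
\]
If $a_n\le n$ for all large $n$, the last series diverges by hypothesis. Otherwise $a_n>n$ for infinitely many $n$. For each such $n$ the terms with index in $[n,2n]$ add up to at least $1/4$, and the series diverges again.
\end{proof}

We turn to growing balls. In addition to (M) we now assume that
\[
nb(n)\text{ is nondecreasing},\qquad n^{-\kappa}b(n)\text{ is nonincreasing for some }\kappa\in[0,1).\tag{R}
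\]
Then $b$ is positive and $H(t)$ is finite. For $t\ge1$ put
\[
q(t)=\frac{G(t)}{tH(t)}.
\]

\begin{theorem}\label{timedep}
Assume {\rm(M)} and {\rm(R)}.
\begin{enumerate}
\item[\rm(i)] For the system started from one particle, $\bP\{X_t\ne0\}\asymp q(t)$ for $t\ge1$.
\item[\rm(ii)] For a homogeneous system, $\bP\{\tau_g=\infty\}$ equals $0$ if
\[
\int_1^\infty(g(t)\vee\sqrt t)^d\,q(t)\,\frac{dt}t
\]
is finite, and equals $1$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi(n)=n/b(n)$. For $j\le n$ we have $b(j)\wedge b(n)\ge(j/n)^\kappa b(n)$. Hence
\begin{equation}\label{psi}
\psi(j)\le(j/n)^{1-\kappa}\psi(n),\qquad\Phi(n)\le\psi(n)/(1-\kappa).
\end{equation}
The first inequality and $G(4t)\le4G(t)$ give $H(4t)\le CH(t)$. So $q(s)\asymp q(t)$ for $t\le s\le4t$, and we can fix $\delta>0$ with $\delta q(t)\le q(4t)/2$ for all $t\ge1$.

Let $K=K(\delta)$, choose $\varepsilon\in(0,1)$ with $2K\varepsilon^{1-\kappa}\le1-\kappa$, and put $h=\lfloor\varepsilon(H(t)-1)\rfloor$. For large $t$ we have $h\ge K$ and $h\ge\varepsilon H(t)/2$. Since $\psi(H(t)-1)<2G(t)$, it follows from \eqref{psi} that $K\Phi(h)\le G(t)$. Lemma \ref{recursion} now gives
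\[
\frac{Q(4t)}{q(4t)}\le C+\frac12\,\frac{Q(t)}{q(t)}
\]
for all large $t$. As $Q/q$ is bounded on bounded subsets of $[1,\infty)$, we conclude that $Q(t)\le Cq(t)$. By \eqref{coverall} this is the upper bound in (i).

Next apply Lemma \ref{moments} with $h=H(t)$ and $\lambda=b(h)$. Case (i) applies if $b$ is nondecreasing, and by (R) case (ii) applies if $b$ is nonincreasing. Thus $m(t)\le CH(t)$. For the system started from one particle put $\ell(u)=\sum_x\bE\sigma(X_u(x))$. Summing \eqref{var} over $f=1_{\{z\}}$ gives $\int_0^s\ell(u)p_{2(s-u)}(0)\,du\le m(s)$, so \eqref{noise} holds for this $\ell$ as well. By \eqref{var} with $f\equiv1$,
\[
\bE|X_t|^2=1+\int_0^t\ell(u)\,du\le C/q(t).
\]
Since $\bE|X_t|=1$, the Cauchy--Schwarz inequality gives the lower bound in (i).

Finally, $g$ is monotone and $q(s)\asymp q(t)$ for $t\le s\le4t$. So for $r=2$ and for $r=4$, the integral in (ii) converges if and only if $\sum_k(g(r^k)\vee r^{k/2})^dq(r^k)$ does. If it converges, use $Q\le Cq$, \eqref{cover} and the Borel--Cantelli lemma. If it diverges, use $D_k\le C/q(4^k)$ and Lemma \ref{second}.
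\end{proof}

\begin{remark}
For $b(n)=n^\alpha$ with $-1\le\alpha<1$ we have $H\asymp G^{1/(1-\alpha)}$, which gives the orders stated in the introduction. For example, let $d=2$, $1/2<\alpha<1$ and $a\ge0$. Then the ball of radius $\sqrt t(\log t)^a$ is eventually empty if and only if $a<(2\alpha-1)/(2-2\alpha)$.
\end{remark}

\begin{remark}
If $d\ge3$ and $b(n)/n\to0$, almost sure local extinction never occurs. Lemma \ref{moments}(i) and \eqref{cov} hold in every dimension. The former, with $h=2\lambda G(\infty)$ and $\lambda$ large, shows that $m$ is bounded. The latter then shows, for a Bernoulli initial state, that $n^{-1}\sum_{k\le n}X_k(0)\to\mu$ in $L^2$.
\end{remark}

\section{An integral test for super-Brownian motion with density dependent branching}

Fix $0<\gamma<1$. In this section $p_t$ and $P_t$ are the Brownian kernel and semigroup on $\bR$, and $\la f,f'\ra=\int ff'\,dx$. We define $G$ and $\vp_t$ as before. Now $G(t)=\sqrt{t/\pi}$ and $p_s^2=p_{2s}(0)p_{s/2}$, and by scaling \eqref{kernel} holds for all $t>0$, with integrals in place of sums.

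Let $X_0$ be a bounded, continuous, nonnegative function. A \emph{solution} of \eqref{spde} is a nonnegative, jointly continuous field $X$, adapted to a filtration $(\mathcal F_t)$ that carries a space-time white noise $W$, such that $\sup_{s\le t,\,x}\bE X_s(x)^j<\infty$ for all $t$ and $j$, and
\[
X_s(z)=P_sX_0(z)+\int_0^s\!\!\int p_{s-u}(x-z)X_u(x)^\gamma\,W(du,dx).
\]
Solutions exist; see \cite{MP92,Shi94}. We use neither uniqueness nor the Markov property. Put $\tau_g=\sup\{t\ge0:\int_{-g(t)}^{g(t)}X_t(x)\,dx>0\}$.

\begin{theorem}\label{continuum}
Let $X$ be any solution of \eqref{spde}, and let $\theta=(3-2\gamma)/(4-4\gamma)$.
\begin{enumerate}
\item[\rm(i)] If $X_0\ne0$ has compact support, then $\bP\{X_t\ne0\}\asymp t^{-\theta}$ for $t\ge1$, with constants depending on $\gamma$ and $X_0$.
\item[\rm(ii)] If $X_0\equiv1$, then $\bP\{\tau_g=\infty\}$ equals $0$ if $\int_1^\infty g(t)t^{-1-\theta}dt$ is finite, and equals $1$ otherwise.
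\end{enumerate}
\end{theorem}

\begin{proof}
By the stochastic Fubini theorem, $M_u(z)=P_{s-u}X_u(z)$, $u\le s$, is a continuous martingale with bracket $\int_0^u\!\int p_{s-v}(x-z)^2X_v(x)^{2\gamma}\,dx\,dv$. Likewise, for bounded integrable $f$, the process $\la X_u,P_{s-u}f\ra$ is a continuous martingale with bracket $\int_0^u\la X_v^{2\gamma},(P_{s-v}f)^2\ra\,dv$. Thus It\^o's formula replaces Lemma \ref{ito}, with $\sigma(y)=y^{2\gamma}$ and with no term $\mathcal D_uF$. In particular, the middle expression in \eqref{stopped} is zero.

\emph{Step 1: the upper bounds.} For real $h>0$ and $N\ge1$ put
\[
\chi(v)=\max\{(v/N)^{1-2\gamma},h^{1-2\gamma}\}\quad\text{for }0<v\le Nh,
\]
and $\chi=0$ elsewhere. Define $F$ from $\chi$ as in Lemma \ref{low}. Since $\gamma<1$, we have $0\le F(y)\le CNh^{2-2\gamma}y$. The It\^o--Tanaka formula shows that $F(M_u(z))+\frac12\int_0^u\chi(M_v(z))\,d\la M(z)\ra_v$ is a martingale. For $u<s$ we have, in place of \eqref{pointwise},
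\[
\chi(M_u(z))X_u(x)^{2\gamma}\ge X_u(x)1_{\{X_u(x)\le h\}}-M_u(z)/N.
\]
Indeed, if the right side is positive, then $0<M_u(z)/N\le X_u(x)\le h$, and so $\chi(M_u(z))\ge X_u(x)^{1-2\gamma}$. The rest of the proof of Lemma \ref{low} is unchanged, and gives that lemma for all $t,h>0$ with $h^{2-2\gamma}$ in place of $\Phi(h)$.

In the proof of Lemma \ref{high} the martingale $Y$ is now continuous, and the term $P_s\eta(z)$, which came from $\mathcal D_uF$, is absent. So that lemma holds for all $t,L>0$, with $G(t)L$ in place of $G(t)L+t$. Both proofs use only martingale identities. They therefore apply to any spatial translate of $X_{r+\cdot}$, with $\bE[\,\cdot\,|\mathcal F_r]$ in place of $\bE_\eta$.

For $a>0$ define
\[
U_{r,z,t}=1\wedge\Big(a\int_{r+t}^{r+2t}\!\!\int_{z-\sqrt t}^{z+\sqrt t}X_s(x)\,dx\,ds\Big).
\]
Let $Q_a(t)$ be the smallest number such that $\bE[U_{r,z,t}|\mathcal F_r]\le Q_a(t)\la X_r,\vp_t(\cdot-z)\ra$ almost surely for every $r\ge0$ and $z\in\bR$. The first moment formula gives $Q_a(t)\le Cat$.

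Split $[4t,8t]$ into eight intervals of length $t/2$. Each is contained in $[u+t,u+2t]$ for all $u$ in a subinterval of $[0,8t]$ of length $t/2$. Since $y\mapsto1\wedge y$ is subadditive,
\[
U_{0,0,4t}\le1_{\{\rho\le8t\}}+\frac{16}t\int_0^{8t}1_{\{\rho>u\}}\big(U_{u,-\sqrt t,t}+U_{u,\sqrt t,t}\big)\,du,
\]
and the same holds after a shift by $(r,z)$. The derivation of \eqref{rec} now gives
\[
Q_a(4t)\le\frac CL+CQ_a(t)\bigg[\Big(\frac{h^{2-2\gamma}}{G(t)}\Big)^{1/2}+\frac{G(t)L}{th}\bigg],\qquad t,h,L>0.
\]
Choose $h^{2-2\gamma}=\varepsilon^2G(t)$ and $L=\varepsilon th/G(t)$. Then $L$ is a constant multiple of $t^\theta$, and the square bracket equals $2\varepsilon$. For a small fixed $\varepsilon$ we get
\[
(4t)^\theta Q_a(4t)\le C+\tfrac12t^\theta Q_a(t),\qquad t>0,
\]
with $C$ independent of $a$. As $Q_a(t)\to0$ when $t\to0$, iteration gives $Q_a(t)\le2Ct^{-\theta}$. Let $a\to\infty$. By the continuity of $X$,
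\[
\bP\big\{X_s(x)>0\text{ for some }s\in[t,2t],\ |x-z|\le\sqrt t\big\}\le Ct^{-\theta}\la X_0,\vp_t(\cdot-z)\ra.
\]
Summing over $z\in\sqrt t\,\bZ$ gives the upper bound in (i). If $X_0\equiv1$ we get \eqref{cover} with $t^{-\theta}$ in place of $Q(t)$. Since $\theta>1/2$, the Borel--Cantelli lemma gives the convergent half of (ii).

\emph{Step 2: moments.} Fix $t\ge1$. Let $m_j$ be $\sup_{s\le t}\int\bE X_s(x)^jdx$ in case (i), and $\sup_{s\le t,\,x}\bE X_s(x)^j$ in case (ii). Then $m_1$ does not depend on $t$. All $m_j$ are finite; in case (i) this follows from $\bE X_s^j\le(P_sX_0)^{1/2}(\bE X_s^{2j-1})^{1/2}$. Put $h=(2G(t))^{1/(2-2\gamma)}\ge1$ and $\lambda=h^{2\gamma-1}$, so that $2\lambda G(t)=h$.

If $\gamma\ge1/2$, then $y^{2\gamma}\le\lambda(y+y^2/h)$, and the It\^o isometry gives
\[
m_2\le C+\lambda G(t)(m_1+m_2/h).
\]
If $\gamma<1/2$, then $y^{2\gamma}\le\lambda(y+h)$. It\^o's formula for $M_u(z)^3$ and the Cauchy--Schwarz inequality give, as in Lemma \ref{moments}(ii),
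\[
m_2^2/m_1\le m_3\le C+3\lambda G(t)(m_2+hm_1).
\]
In either case
\begin{equation}\label{m2}
m_2\le Ch\le Ct^{\theta-1/2}.
\end{equation}
In case (i) put $\ell(u)=\int\bE X_u(x)^{2\gamma}dx$. Then $\int_0^s\ell(u)p_{2(s-u)}(0)\,du\le\int\bE X_s(x)^2dx$. Integrating over $s\in[0,2t]$ and using \eqref{m2}, we get $\Var\la X_t,1\ra=\int_0^t\ell(u)\,du\le Ct^\theta$. Since $\bE\la X_t,1\ra=\la X_0,1\ra$, the lower bound in (i) follows from the Cauchy--Schwarz inequality.

\emph{Step 3: the divergent case.} Let $X_0\equiv1$ and suppose that the integral diverges. Put $t_k=4^k$ and $V_k=g(t_k)\vee\sqrt{t_k}$, so that $\sum_kV_kt_k^{-\theta}=\infty$. We discard the finitely many $k$ with $g(t_k)=0$. Let $f_k$ be the uniform probability density on $[-g(t_k),g(t_k)]$, and put $f_{k,u}=t_k^{-1}\int_{t_k\vee u}^{2t_k}P_{s-u}f_k\,ds$ for $u\le2t_k$. Then
\[
T_k:=\frac1{t_k}\int_{t_k}^{2t_k}\la X_s,f_k\ra\,ds=1+\int_0^{2t_k}\!\!\int f_{k,u}(x)X_u(x)^\gamma\,W(du,dx).
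\]
Since $p_r\le(2t/r)^{1/2}p_{2t}$ for $r\le2t$, we have $f_{k,u}\le4P_{2t_k}f_k\le C/V_k$. Also $p_{2t}(x)\le C\sqrt t\,p_{6t-u}(x)^2$ for $u\le2t$. For $j\le k$, the It\^o isometry and \eqref{m2} therefore give
\[
\Cov(T_j,T_k)\le\frac C{V_k}\int_0^{2t_j}\bE\la X_u^{2\gamma},P_{2t_j}f_j\ra\,du
\le\frac{C\sqrt{t_j}}{V_k}\int f_j(z)\,\bE X_{6t_j}(z)^2\,dz\le\frac{Ct_j^\theta}{V_k}.
\]
This is \eqref{covT} with $D_j=t_j^\theta$. The estimate \eqref{varS} follows as before. Hence almost surely infinitely many $T_k$ are positive, and $\tau_g=\infty$.
\end{proof}

\end{document}
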